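\documentclass[envcountsect,envcountsame]{llncs}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\spnewtheorem{alg}[theorem]{Algorithm}{\itshape}{\rmfamily}
\spnewtheorem*{rem}{Remark}{\itshape}{\rmfamily}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Bell}{\tilde{B}_{\alpha}}

\title{A matching algorithm for non-preemptive speed-scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the multiprocessor approximation theorem of Cohen-Addad, Li, Mathieu
and Milis for non-preemptive speed scaling, with a better ratio.

In this problem, jobs with release dates, deadlines and work volumes must run without
interruption on parallel processors, and running at speed $s$ requires power $s^\alpha$. Let
$\rho$ be the largest ratio of two work volumes. The theorem states that the minimum energy can
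be approximated within $(5/2)^{\alpha-1}\Bell((1+\varepsilon)(1+\rho))^\alpha$, where $\Bell$ is
the generalized Bell number. Earlier proofs go through preemptive schedules, a configuration
linear program and randomized rounding.

We show that one minimum-cost bipartite matching, between jobs and dyadic start times, achieves
the ratio $(1+\varepsilon)3^{\alpha-1}(1+\rho^\alpha)$. The analysis consists of two elementary
lemmas and also covers heterogeneous processors. For identical processors, we deduce in addition
the ratio $4(1+\varepsilon)(3\rho)^{\alpha-1}$.
\end{abstract}

\section{Introduction}

A processor whose speed can be adjusted saves energy by working slowly, and deadlines limit how
slowly it can work. In the model of Yao et al.~\cite{YDS}, speed $s$ costs $s^\alpha$ units of
energy per unit of time, for a constant $\alpha>1$. When jobs cannot be interrupted, the usual
way to approximate the minimum energy is to solve a preemptive problem first and then remove the
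preemptions. The purpose of this note is to show that, for the known multiprocessor guarantee,
both steps can be avoided.

\subsubsection{Problem definition.}

\begin{problem}\label{prob:main}
\textsc{Non-preemptive minimum energy scheduling} $(\alpha)$\\
\textbf{Input:} Identical processors $p_1,\ldots,p_m$ and a set $J$ of $n$ jobs. Job $j$ has a
life interval $L_j=[r_j,d_j]$, with $r_j<d_j$, and a work volume $w_j>0$.\\
\textbf{Output:} A \emph{schedule} $S$, which gives each job $j$ a processor and a nonempty
\emph{execution interval} $[s_j,e_j)\subseteq L_j$, the intervals on each processor being
pairwise disjoint.\\
\textbf{Objective:} Minimize $E(S)=\sum_j E(S,j)$, where
$E(S,j)=w_j^\alpha/(e_j-s_j)^{\alpha-1}$.
\end{problem}

We write $\OPT$ for the minimum energy and $\rho=w_{\max}/w_{\min}$ for the ratio of the largest
work volume to the smallest. We may assume $m\le n$. The input numbers are rational. As usual,
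we assume that $\alpha$th powers can be evaluated to any relative precision $\varepsilon$ in
polynomial time, as is the case for every fixed rational $\alpha$.

\subsubsection{Related work.}

The preemptive problem on one processor is solvable in polynomial time~\cite{YDS}. Antoniadis
and Huang~\cite{AH} showed that forbidding preemption makes it NP-hard, and gave a
constant-factor approximation. On several processors, the first ratio independent of $n$ and $m$
is due to Cohen-Addad, Li, Mathieu and Milis~\cite[Theorem~2.1]{CLMM}. It equals
\begin{equation}\label{eq:clmm}
\left(\tfrac52\right)^{\alpha-1}\Bell\,\bigl((1+\varepsilon)(1+\rho)\bigr)^\alpha,
\qquad\text{where}\quad \Bell=\sum_{k\ge0}\frac{k^\alpha e^{-1}}{k!}
\end{equation}
is the generalized Bell number.\footnote{This is the definition in~\cite{BKLLS}, from
which~\cite{CLMM} takes the quantity. The February 2014 version of~\cite{CLMM} has $k^{\alpha-1}$
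in place of $k^\alpha$. That is a misprint: for $\alpha<2$ and small $\varepsilon$, it would make
the approximation ratio $(1+\varepsilon)^\alpha\Bell$ quoted there smaller than~$1$.}
Their proof uses independent sets of jobs to cut the time axis of each processor into pieces,
and modifies an optimal schedule to respect the cuts. It then calls the algorithm of Bampis et
al.~\cite{BKLLS} for preemptive scheduling on heterogeneous processors. That algorithm rounds a
configuration linear program at random, and its analysis rests on moment inequalities for
Poisson variables.

The closest later work, and the simplest earlier proof that we know of, is by Bampis, Letsios
and Lucarelli~\cite{BLL}. They save the factor $(5/2)^{\alpha-1}$ and allow heterogeneous
processors. Their argument composes two theorems. The algorithm of~\cite{BKLLS} distributes the
jobs among the processors. Then, on each processor, an algorithm of Bampis et al.~\cite{BKLLN}
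converts an optimal preemptive schedule into a non-preemptive one, losing $(1+\rho)^\alpha$. If
quasi-polynomial time is allowed, an approximation scheme was announced by Im and
Shadloo~\cite{IS}. Table~\ref{tab:results} lists the polynomial-time bounds.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|l|l|c|c|}
\hline
Reference & Approximation ratio & $\rho=1,\ \alpha=2$ & $\rho=1,\ \alpha=3$\\
\hline\hline
\cite{CLMM} & $(5/2)^{\alpha-1}\Bell(1+\rho)^\alpha$ & 20 & 250\\
\cite{BLL} & $\Bell(1+\rho)^\alpha$ & 8 & 40\\
\hline
\textbf{Theorem~\ref{thm:main}} & $3^{\alpha-1}(1+\rho^\alpha)$ & 6 & 18\\
\textbf{Theorem~\ref{thm:split}} & $4(3\rho)^{\alpha-1}$ & 12 & 36\\
\hline
\end{tabular}
\end{center}
\caption{Ratios for Problem~\ref{prob:main}, omitting powers of $1+\varepsilon$.}
\label{tab:results}
\end{table}

Several of our ingredients are familiar. Matching jobs to positions on processors goes back to
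Horn~\cite{Horn}, and~\cite{CLMM} uses a matching to round a single-processor linear program.
Aligning jobs to grids of geometrically increasing mesh is a standard device in non-preemptive
scheduling; see Bansal et al.~\cite{BCKPSS}. Both~\cite{BKLLN} and~\cite{CLMM} charge the energy
of one job to another at a loss depending on $\rho$.

\subsubsection{Our results.}

In Section~\ref{sec:multi} we obtain the ratio $(1+\varepsilon)3^{\alpha-1}(1+\rho^\alpha)$
(Theorem~\ref{thm:main}). It is at most~\eqref{eq:clmm} for all $\alpha>1$ and $\rho\ge1$, so the
theorem of~\cite{CLMM} follows in full (Corollary~\ref{cor:clmm}). The algorithm is
deterministic, and the only result we use without proof is that minimum-cost bipartite matching
takes polynomial time~\cite{Kuhn}. For equal work volumes the ratio also improves on~\cite{BLL},
although it does not do so for every pair $(\alpha,\rho)$.

Section~\ref{sec:split}, which is not needed for the above, lowers the exponent of $\rho$ from
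$\alpha$ to $\alpha-1$. We do not revisit the APX-hardness result or the single-processor
integrality gap of~\cite{CLMM}.

\subsubsection{Preliminaries}

Powers of two may have negative exponents, and a \emph{dyadic} number is an integer multiple of
a power of two.

\begin{definition}
For a dyadic number $t\ne0$, let $\nu(t)$ be the largest power of two of which $t$ is an integer
multiple. Let $\nu(0)=\infty$.
\end{definition}

\begin{proposition}\label{prop:gap}
If $t<t'$ are dyadic, then $t'-t\ge\min(\nu(t),\nu(t'))$.
\end{proposition}
\begin{proof}
The minimum is finite, and $t$ and $t'$ are distinct integer multiples of it.
\qed\end{proof}

\section{Multiprocessor scheduling}\label{sec:multi}

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$, Problem~\ref{prob:main} has a deterministic polynomial-time
approximation algorithm with ratio $(1+\varepsilon)\,3^{\alpha-1}(1+\rho^\alpha)$.
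\end{theorem}

\subsection{Overview}

A matching cannot force execution intervals to be disjoint, but it can force start times to be
distinct. By Proposition~\ref{prop:gap}, distinct dyadic start times are automatically spaced
apart. We therefore price the start time $t$ as if the job could run for time $\nu(t)$, or until
its deadline if that comes sooner.

These prices are low enough, because every execution interval contains a start time that
promises a third of its length. They are also high enough: a job gets less time than promised
only if the next job on its processor was promised even less, and that job can pay for both.

\subsection{Scheduling algorithm}

For each job $j$, let $h_j$ be the largest power of two not exceeding $|L_j|/(n+1)$. The
\emph{candidate start times} of $j$ form the set
\[
T_j=\{\,t\in h_j\mathbb{Z} : [t,t+h_j]\subseteq L_j\,\}.
\]
Since $n+1\le |L_j|/h_j<2(n+1)$, we have $n\le|T_j|\le 2n+1$. The \emph{reach} and the
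\emph{cost} of a candidate $t\in T_j$ are
\[
\lambda_j(t)=\min\bigl(\nu(t),\,d_j-t\bigr)
\qquad\text{and}\qquad
c_j(t)=\frac{w_j^\alpha}{\lambda_j(t)^{\alpha-1}}.
\]
Note that every candidate of $j$ has reach at least $h_j$.

\begin{alg}\label{alg:main}
~
\begin{enumerate}
\item Form the bipartite graph that joins each job $j$ to the pair $(p_i,t)$, for every processor
$p_i$ and every $t\in T_j$, by an edge of cost $c_j(t)$.
\item Among the matchings that cover all jobs, find one of minimum cost.
\item If $j$ is matched to $(p_i,t)$, start it on $p_i$ at time $t$. Let it run until $d_j$ or
until the next job starts on $p_i$, whichever comes first.
\end{enumerate}
\end{alg}

\subsection{Analysis}

We first turn schedules into matchings, and then matchings into schedules. The cost of a
matching $M$ is denoted by $c(M)$.

\begin{lemma}\label{lem:lower}
For every schedule $S$, there is a matching $M$ covering all jobs with
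$c(M)\le 3^{\alpha-1}E(S)$.
\end{lemma}
\begin{proof}
Let $[s_j,e_j)$ be the execution interval of $j$ in $S$, and put $q_j=(e_j-s_j)/3$. We keep each
job on its processor and choose start times $t_j\in T_j$, distinct on each processor, with
$\lambda_j(t_j)\ge q_j$. This suffices, since then $c_j(t_j)\le3^{\alpha-1}E(S,j)$.

Consider first the jobs with $q_j>h_j$. Let $h$ be the power of two with $q_j\le h<2q_j$, and let
$t_j$ be the smallest multiple of $h$ that is at least $s_j$. Then
\[
s_j\le t_j<s_j+2q_j=e_j-q_j .
\]
Hence $\nu(t_j)\ge h\ge q_j$ and $d_j-t_j>q_j$. As $q_j>h_j$, these two bounds show that
$t_j\in T_j$, and they give $\lambda_j(t_j)\ge q_j$. Each $t_j$ lies in the execution interval of
$j$, so the times chosen on one processor are distinct.

Now take the jobs with $q_j\le h_j$, one at a time. Job $j$ has at least $n$ candidates, and at
most $n-1$ of them are already taken on its processor. Any free candidate will do, since its
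reach is at least $h_j\ge q_j$.
\qed\end{proof}

\begin{lemma}\label{lem:upper}
From any matching $M$ covering all jobs, Step~3 produces a schedule $S$ with
$E(S)\le(1+\rho^\alpha)\,c(M)$.
\end{lemma}
\begin{proof}
Let $t_j$ be the start time of $j$, and abbreviate $\lambda_j=\lambda_j(t_j)$ and $c_j=c_j(t_j)$.
Start times on one processor are distinct and $r_j\le t_j<d_j$, so $S$ is a schedule.

If $j$ runs until its deadline, then it runs for time $d_j-t_j\ge\lambda_j$, and $E(S,j)\le c_j$.
Otherwise it runs until the start of the next job $j'$ on its processor. By
Proposition~\ref{prop:gap}, it then runs for time
\[
t_{j'}-t_j\ \ge\ \min\bigl(\nu(t_j),\nu(t_{j'})\bigr)\ \ge\ \min(\lambda_j,\lambda_{j'}),
\]
and therefore
\[
E(S,j)\ \le\ \frac{w_j^\alpha}{\lambda_j^{\alpha-1}}+\frac{w_j^\alpha}{\lambda_{j'}^{\alpha-1}}
\ =\ c_j+\Bigl(\frac{w_j}{w_{j'}}\Bigr)^{\alpha}c_{j'}\ \le\ c_j+\rho^\alpha c_{j'} .
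\]
Each job plays the role of $j'$ for at most one $j$. Summing over $j$ proves the lemma.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
The graph has $O(mn^2)$ edges, and all candidates and reaches are rationals of polynomial size.
Round each cost up to a rational, by a factor of at most $1+\varepsilon$. (For integer $\alpha$
no rounding is needed.) Step~2 then takes polynomial time. By Lemma~\ref{lem:lower}, it finds a
matching of true cost at most $(1+\varepsilon)3^{\alpha-1}\OPT$, and Lemma~\ref{lem:upper} gives
the stated ratio.
\qed\end{proof}

\begin{corollary}\label{cor:clmm}
Algorithm~\ref{alg:main} achieves the ratio~\eqref{eq:clmm}. For equal work volumes it achieves
the ratio $2(1+\varepsilon)3^{\alpha-1}$, which is at most the ratio
$\Bell(2(1+\varepsilon))^\alpha$ of~\cite{BLL}.
\end{corollary}
\begin{proof}
The weights $e^{-1}/(k-1)!$, for $k\ge1$, sum to $1$. Using the weighted AM--GM inequality and
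$2^{1-1/e}>3/2$, we get
\[
\Bell=\sum_{k\ge1}\frac{e^{-1}}{(k-1)!}\,k^{\alpha-1}
\ \ge\ e^{-1}+(1-e^{-1})\,2^{\alpha-1}
\ \ge\ 2^{(1-1/e)(\alpha-1)}
\ \ge\ \left(\tfrac32\right)^{\alpha-1}.
\]
Thus $3^{\alpha-1}\le2^{\alpha-1}\Bell\le(5/2)^{\alpha-1}\Bell$. Both claims follow, the first
because $1+\rho^\alpha\le(1+\rho)^\alpha$.
\qed\end{proof}

\begin{rem}
Theorem~\ref{thm:main} holds with the same ratio in the heterogeneous setting of~\cite{BLL},
where job $j$ has work volume $w_{ij}$ and life interval $L_{ij}$ on $p_i$, and $p_i$ has its own
exponent $\alpha_i\in(1,\alpha]$. Here $\rho=\max_{i,j,j'}w_{ij}/w_{ij'}$. Compute the candidates
and costs of the edges at $p_i$ from the data of $p_i$. Both proofs apply unchanged, because
Lemma~\ref{lem:lower} keeps every job on its processor and Lemma~\ref{lem:upper} compares only
jobs on the same processor. In particular, this covers the extension to processor-dependent work
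volumes in~\cite{CLMM}, without the extra factor $\rho^\alpha$ paid there.
\end{rem}

\section{Widely varying work volumes}\label{sec:split}

When $\rho$ is large, it is better to give a heavy job several start times and keep the best one.

\begin{theorem}\label{thm:split}
For every $\varepsilon>0$, Problem~\ref{prob:main} has a deterministic polynomial-time
approximation algorithm with ratio $4(1+\varepsilon)(3\rho)^{\alpha-1}$.
\end{theorem}
\begin{proof}
Scale the work volumes so that $w_{\min}=1$. Suppose first that $\rho<n$. Replace each job $j$ by
$k_j=\lfloor w_j\rfloor$ copies with work volume $1$ and life interval $L_j$, for a total of at
most $n^2$ jobs. An execution interval of $j$ of length $\ell$ can be divided equally among the
copies, which then use energy $k_j^\alpha/\ell^{\alpha-1}\le w_j^\alpha/\ell^{\alpha-1}$. So the
optimum does not increase, and Theorem~\ref{thm:main} schedules the copies with energy at most
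$2(1+\varepsilon)3^{\alpha-1}\OPT$.

Run each job $j$ in the longest interval given to one of its copies, on the processor of that
copy. This copy uses at most a $1/k_j$ fraction of the total energy of the copies of $j$. Hence
$j$ uses at most $w_j^\alpha/k_j\le2\rho^{\alpha-1}$ times that total, and the bound follows.

Suppose now that $\rho\ge n$. Place the jobs on one processor in order of non-decreasing $|L_j|$,
giving $j$ an interval of length $|L_j|/(2n)$. There is room for it: the earlier jobs occupy less
than half of $L_j$ and leave at most $n$ gaps in it. No schedule gives $j$ more time than
$|L_j|$, so the ratio is at most $(2n)^{\alpha-1}\le(3\rho)^{\alpha-1}$.
\qed\end{proof}

\section{Open problems}

We close with two questions that the argument leaves unanswered.

\begin{itemize}
\item Can a ratio depending only on $\alpha$ be achieved in polynomial time on identical
processors, as asked in~\cite{BLL}? In Section~\ref{sec:multi}, the work ratio enters only when a
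heavy job is cut short by a light one.
\item For equal work volumes, can a better Step~3 remove the factor $2$ from the ratio
$2(1+\varepsilon)3^{\alpha-1}$?
\end{itemize}

\end{document}
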